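\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A converse to the entropy method]{A converse to the entropy method
for cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that a parabolic cross-diffusion system has an entropy if and only if
its classical solutions satisfy a gradient estimate that persists under small
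incompressible drifts. The result holds on the torus of dimension at least two, for any
number of species, and without any symmetry or additivity condition.
It follows from a description of all states that can be approximately reached by
stirring and by reactions with arbitrary rates: the entropy inequalities are the only
obstructions. As an application, the three-species Shigesada--Kawasaki--Teramoto
model with cyclic cross-diffusion and small self-diffusion is shown to have no entropy,
additive or not, and to be unmixed by suitable flows.
\end{abstract}

\maketitle


\section{Introduction}

The global existence theory for cross-diffusion systems
$\pa_t u=\diver(A(u)\na u)$ rests largely on entropies, that is, on functions $h$ of
$u=(u_1,\ldots,u_n)$ for which $h''(u)A(u)$ is positive definite. The dissipation of
$\int h(u)dx$ bounds the gradient of $u$, and this bound yields compactness
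\cite{ChJu04,CDJ18,DLMT15,Jue15,LeMo17}. Many known entropies are sums
$\sum_i h_i(u_i)$. Daus, Desvillettes, and J\"ungel \cite{DDJ20} showed that
fast-reaction limits produce systems whose entropies are not of this form and
would be hard to guess. This raises the question of how large the class of systems with an
entropy really is. If no entropy is known for a model, it may be well hidden, or the
gradient estimate may hold for some other reason, or the estimate may be false.
In this paper, we characterize the class by proving a converse to the entropy method.

Our starting point is that an entropy estimate is not affected when the species are
carried by an incompressible flow. It is also not affected by a reaction that dissipates
the entropy, however fast this reaction is. We therefore study the equations
\begin{equation}\label{1.eq}
  \pa_t u + b\cdot\na u = \diver(A(u)\na u) + k\,Q(u)\quad\mbox{in }\T^d\times(0,T)
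\end{equation}
on the torus $\T^d=\R^d/{\mathbb Z}^d$. The diffusion matrix $A$ and the reaction term $Q$
are fixed, while the divergence-free velocity $b(x,t)\in\R^d$ and the rate $k(x,t)\ge 0$
may vary. For every $C^2$ function $h$, smooth solutions satisfy
\begin{equation}\label{1.id}
  \frac{d}{dt}\int h(u)dx + \sum_{l=1}^d\int\pa_l u\cdot h''(u)A(u)\pa_l u\,dx
  = \int k\,h'(u)\cdot Q(u)dx.
\end{equation}
We show that, conversely, a gradient estimate which is independent of $b$ and $k$
always comes from an entropy.

The existence of entropies has so far been studied from the algebraic side.
Chen and J\"ungel \cite{ChJu21} derived necessary conditions and sufficient conditions from
matrix factorizations. Chen, J\"ungel, and Zhang \cite{CJZ26} recently treated entropies
for which $h''A$ is symmetric. For $n=2$, they reduced the problem to the positivity of
solutions to a linear transport system, and they gave examples without an entropy. They
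point out that the general, nonsymmetric problem is open. For the population model of
Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT79}, an entropy is known for two species
\cite{ChJu04}, and for more species under detailed balance or sufficiently strong
self-diffusion \cite{CDJ18,CJW23}. Du and Huang \cite{DuHu26} determined
for three species exactly when a weighted Boltzmann entropy works.

The idea of recovering entropies from the set of possible processes comes from
axiomatic thermodynamics. Lieb and Yngvason \cite{LiYn99} construct the entropy from
an accessibility relation, and Feinberg and Lavine \cite{FeLa83} obtain it from the
second law by the Hahn--Banach theorem. In those theories, it is postulated that processes
can be scaled and combined. Here, the processes are classical solutions to a quasilinear
system for which no maximum principle or global existence theorem is available, and
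the required operations have to be constructed. Moreover, a separation argument
gives only a convex function, whereas the entropy method needs a smooth one.

We use the following notation. Integrals in $x$ are taken over $\T^d$ unless stated otherwise.
Inequalities between square matrices, and positive definiteness, refer to their quadratic
forms; no symmetry is implied. The Lipschitz constant of $h$ on a set $K$ is
$\Lip(h;K)$, and $C$ denotes constants that may change from line to line.

\bigskip
\noindent{\bf Assumptions.} The following conditions hold throughout.
\begin{enumerate}[label=(A\arabic*),leftmargin=10mm]
\item Domains: $d\ge 2$, $n\ge 1$, and the state space $D\subset\R^n$ is nonempty, open,
and convex.
\item Diffusion: $A\in C^\infty(D;\R^{n\times n})$, and all eigenvalues of $A(u)$ have
positive real parts for $u\in D$.
\item Reaction: $Q\in C^\infty(D;\R^n)$.
\end{enumerate}

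An {\em entropy} for $A$ is a function $h\in C^2(D)$ such that $h''A$ is positive definite in
$D$. A {\em process} is a smooth solution $u:\T^d\times[0,T]\to D$ to \eqref{1.eq} for some
$T>0$ and some smooth $b$ and $k$ with $\diver b=0$ and $k\ge 0$. To be able to join processes,
we ask that $b$ and $k$ vanish near $t=0$ and $t=T$.

\begin{remark}[On the assumptions]\label{rem.ass}\rm
The condition $d\ge 2$ is needed to rearrange functions by incompressible flows.
Nothing is assumed about $A$ and $Q$ near $\pa D$ or at infinity.
Assumption (A2) is the normal ellipticity required for local solvability \cite{Ama93}.
It implies that
\begin{equation}\label{1.P}
  P(u)=2\int_0^\infty e^{-sA(u)^\top}e^{-sA(u)}ds
\end{equation}
is smooth, symmetric, and positive definite, with $PA+A^\top P=2I$. Moreover, every
symmetric matrix $H$ equals $\int_0^\infty e^{-sA^\top}(HA+A^\top H)e^{-sA}ds$.
Thus, if $HA$ is positive definite, so is $H$. In particular, entropies are
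strictly convex. The matrix field $P$ is generally not a Hessian.
\qed
\end{remark}

Our first main result is the announced converse.

\begin{theorem}[Converse of the entropy method]\label{thm.conv}
Let $Q=0$ and $1\le p<2$. The following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*),leftmargin=10mm]
\item The matrix $A$ has an entropy.
\item There exist continuous functions $q>0$ and $g\ge 0$ on $D$ and a nondecreasing
function $\Theta:[0,\infty)\to[0,\infty)$ such that every process satisfies
\begin{equation}\label{1.est}
  \int_0^T\int q(u)|\na u|^2dxdt\le\Theta\bigg(\int g(u(0))dx\bigg).
\end{equation}
\item There exist $q$, $g$, $\Theta$ as in {\rm(ii)} and $\delta>0$ such that
\eqref{1.est} holds for every process with $T\le\delta$ and
$\|b\|_{L^p(0,T;L^\infty(\T^d))}\le\delta$.
\end{enumerate}
If {\rm(ii)} or {\rm(iii)} holds, there is an entropy $h\in C^\infty(D)$ with $h''A\ge qI$.
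\end{theorem}

For solutions with values in a compact set, the bound may depend on arbitrarily high
norms of the initial datum. In this setting, the absence of an entropy is also detected by
a linear equation in the state space.

\begin{theorem}[Bounded solutions]\label{thm.loc}
Let $Q=0$. The following statements are equivalent.
\begin{enumerate}[label=\rm(\alph*),leftmargin=10mm]
\item For every compact set $K\subset D$, there is a polynomial $h$ such that $h''A$ is
positive definite on $K$.
\item For every compact set $K\subset D$ and every bounded set
${\mathcal B}\subset C^\infty(\T^d;\R^n)$, the integral $\int_0^T\int|\na u|^2dxdt$ is bounded over
all processes with values in $K$ and $u(0)\in{\mathcal B}$.
\item There is no nonzero measure $M$, with compact support in $D$ and values in the symmetric
positive semidefinite matrices, such that $\sum_{i,j}\pa_{u_i}\pa_{u_j}(AM)_{ij}=0$ in the
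sense of distributions.
\end{enumerate}
\end{theorem}

If $A$ is polynomial and $K$ is a box, the positivity in (a) has a sum-of-squares certificate
\cite{ScHo06}. Hence, whenever (b) is true, an entropy on $K$ is found after finitely many
steps in a sequence of semidefinite programs.

Both theorems follow from a sharper statement, which includes reactions.
Let $q\ge 0$ be continuous on $D$ and set $\D(u)=\int_0^T\int q(u)|\na u|^2dxdt$.
The Hessian of a convex function is a matrix-valued measure, so we can define the set $\E(q)$ of
{\em generalized entropies} as the set of convex functions $h:D\to\R$ such that
$$
  \xi\cdot h''A\xi\ge q|\xi|^2\quad\mbox{as measures, for all }\xi\in\R^n,
  \qquad h'\cdot Q\le 0\quad\mbox{a.e. in }D.
$$
Let $u^0,u^1\in C^0(\T^d;D)$ and $L\ge 0$. We call $u^1$ {\em accessible from $u^0$ with
dissipation $L$} if for every continuous weight $\omega:D\to(0,\infty)$ and every $\eps>0$,
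there is a process with
\begin{equation}\label{1.close}
  \int\omega(u(0))|u(0)-u^0|dx+\int\omega(u(T))|u(T)-u^1|dx\le\eps,
  \qquad \D(u)\ge L-\eps.
\end{equation}
The weight prevents the approximation from hiding entropy near $\pa D$ or at infinity.

\begin{theorem}[Accessibility]\label{thm.acc}
The state $u^1$ is accessible from $u^0$ with dissipation $L$ if and only if
\begin{equation}\label{1.acc}
  \int h(u^1)dx+\lambda L\le\int h(u^0)dx
  \quad\mbox{for all }\lambda\ge 0\mbox{ and }h\in\E(\lambda q).
\end{equation}
\end{theorem}

Thus, the entropy inequalities determine both the accessible states and the best constant
in the gradient estimate. The proof has three ingredients. First, generalized entropies can be
smoothed (Proposition \ref{prop.smooth}). Mollification creates a commutator of order one
at the points where $h$ is not differentiable, and we control it by a Liouville lemma.
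Second, whatever $A$ is, fast stirring leads from a given state to any state that is more mixed in
the convex order (Proposition \ref{prop.mix}). Third, a minimax argument turns \eqref{1.acc}
into a finite list of short, localized steps of the unstirred equation, which we call strokes.
We carry them out many times and restore their initial configuration by mixing after each round.

Our last result concerns the SKT model for three species,
\begin{equation}\label{1.skt}
  A=F',\qquad F_i(u)=u_i\bigg(a_{i0}+\sum_{j=1}^3a_{ij}u_j\bigg),\qquad
  D=(0,\infty)^3,\qquad Q=0,
\end{equation}
with $a_{i0}>0$ and $a_{ij}\ge 0$. Assumption (A2) holds, since
$\operatorname{diag}(u)^{-1}A(u)\operatorname{diag}(u)$ is strictly diagonally dominant with
positive diagonal. The standard example without detailed balance is
$a_{13}=a_{21}=a_{32}=1$ and $a_{12}=a_{23}=a_{31}=0$. It has an entropy if
$a_{11}a_{22}a_{33}>8^{-3}$ \cite{CJW23}. We show that no choice of entropy can
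remove the need for self-diffusion.

\begin{theorem}[An SKT model without entropy]\label{thm.skt}
There exists $\delta>0$ with the following property. Let $a_{13}=a_{21}=a_{32}=1$, let the other
six coefficients $a_{ij}$ with $i,j\ge 1$ lie in $[0,\delta]$, and let $a_{i0}>0$ be arbitrary.
Then there is a segment $[z-v,z+v]\subset D$ with $v\neq 0$ on which every $h\in\E(0)$ is affine.
Consequently, \eqref{1.skt} has no entropy, no estimate of the form \eqref{1.est} holds for all
processes, and $z+v\sin(2\pi x_1)$ is accessible from the constant state $z$.
\end{theorem}

The proof exhibits a closed curve in $D$ along which a fixed directional derivative of any
entropy would have to increase.

The drift is an essential part of our statements. We do not claim that an estimate for $b=0$
alone forces an entropy to exist, and Theorem \ref{thm.skt} does not decide whether
\eqref{1.skt} has global weak solutions for $b=0$.

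Section \ref{sec.acc} contains the proof of Theorem \ref{thm.acc}. Theorems \ref{thm.conv} and
\ref{thm.loc} are deduced in Section \ref{sec.conv}, and Theorem \ref{thm.skt} is shown in
Section \ref{sec.skt}. Two lemmas on parabolic systems are postponed to the appendix.


\section{Proof of the accessibility theorem}\label{sec.acc}

\subsection{Smoothing of generalized entropies.}

We begin with a rigidity property for constant matrices.

\begin{lemma}[Liouville property]\label{lem.liou}
Let $B\in\R^{n\times n}$ be invertible and let $g:\R^n\to\R$ be convex and globally Lipschitz
continuous, with $\zeta\cdot g''B\zeta\ge 0$ for all $\zeta\in\R^n$. If the measure
$\xi\cdot g''B\xi$ vanishes for some $\xi\in\R^n$, then $g''\xi=g''B\xi=0$.
\end{lemma}

\begin{proof}
The measure $(\xi+t\zeta)\cdot g''B(\xi+t\zeta)$ is nonnegative and vanishes at $t=0$, so its
derivative at $t=0$ vanishes. As $\zeta$ is arbitrary,
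\begin{equation}\label{2.liou}
  \pa_{B\xi}g'+B^\top\pa_\xi g'=0
\end{equation}
in the sense of distributions. We apply $\pa_\xi$ and use $\pa_\xi\pa_{B\xi}g=0$ to find that
$\pa_\xi^2g'=0$. Every mollification of $g'$ is therefore bounded and affine on lines parallel
to $\xi$, hence constant on them. This gives $\pa_\xi g'=0$, and then $\pa_{B\xi}g'=0$ by
\eqref{2.liou}.
\end{proof}

\begin{proposition}[Smoothing]\label{prop.smooth}
Let $h\in\E(q)$ and let $\eps:D\to(0,\infty)$ be continuous. Then there exists
$\widetilde h\in C^\infty(D)$ such that
$$
  |\widetilde h-h|\le\eps,\qquad \widetilde h''A\ge(q-\eps)I,\qquad
  \widetilde h'\cdot Q\le\eps\quad\mbox{in }D.
$$
\end{proposition}

\begin{proof}
{\em Step 1: Local regularization.}
Let $0\le\chi\in C_c^\infty(D)$ have support $K$, and let $r>0$ be such that the closed
$r$-neighborhood $K'$ of $K$ lies in $D$. The supremum $\widehat h$ of the affine functions that
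support $h$ at points of $K'$ is convex and globally Lipschitz continuous on $\R^n$, and it equals
$h$ on $K'$. With the standard Gaussian density $G$, we set
$$
  h_\eta(z)=\int_{\R^n}\widehat h(z+\eta y)G(y)dy,\qquad\eta>0.
$$
Since $h'\cdot Q\le 0$ and $Q$ is Lipschitz continuous on $K'$, we have
\begin{equation}\label{2.easy}
  |h_\eta-h|\le C\eta,\qquad h_\eta'\cdot Q\le C\eta\quad\mbox{on }K.
\end{equation}
For $z\in K$, a subgradient $p\in\pa h(z)$, and $|\xi|=1$, we define
$$
  R_\eta(z,p,\xi)=\chi\,(\xi\cdot h_\eta''A\xi-q)
  +(\chi'\cdot\xi)\,(h_\eta'-p)\cdot A\xi+(\chi'\cdot A\xi)\,(h_\eta'-p)\cdot\xi,
$$
where all functions are evaluated at $z$. We claim that
\begin{equation}\label{2.claim}
  \liminf_{\eta\to 0}\ \inf_{z,p,\xi}R_\eta(z,p,\xi)\ge 0.
\end{equation}

{\em Step 2: Blow-up.}
Suppose that $R_\eta(z_\eta,p_\eta,\xi_\eta)\le-c<0$ along a sequence $\eta\to 0$. The functions
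$$
  g_\eta(y)=\eta^{-1}\big(\widehat h(z_\eta+\eta y)-\widehat h(z_\eta)\big)
$$
are convex and uniformly Lipschitz continuous. For a subsequence,
$(z_\eta,p_\eta,\xi_\eta)\to(z,p,\xi)$ and $g_\eta\to g$ locally uniformly. Then
$p\in\pa g(0)$, $g_\eta'\to g'$ a.e., and $g_\eta''\rightharpoonup g''$ locally as measures.
By the divergence theorem, the mass of $g_\eta''$ on a ball of radius $\rho$ is at most
$C\rho^{n-1}$. This allows us to pass to the limit in the Gaussian integrals below.
On $\{|y|<r/\eta\}$, the hypothesis on $h$ reads as
$$
  \zeta\cdot g_\eta''(dy)A(z_\eta+\eta y)\zeta\ge\eta\,q(z_\eta+\eta y)|\zeta|^2dy.
$$
In particular, $\zeta\cdot g''A(z)\zeta\ge 0$ on $\R^n$ for all $\zeta$. Since
$h_\eta''(z_\eta)=\eta^{-1}\int G(y)g_\eta''(dy)$, we can write
$$
  \xi_\eta\cdot h_\eta''(z_\eta)A(z_\eta)\xi_\eta=\frac{s_\eta}{\eta}+e_\eta,\qquad
  s_\eta=\int_{\{|y|<r/\eta\}}G(y)\,\xi_\eta\cdot g_\eta''(dy)A(z_\eta+\eta y)\xi_\eta.
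$$
Here, $s_\eta/\eta\ge q(z_\eta)-o(1)$, and
$$
  s_\eta\to s=\int_{\R^n}G(y)\,\xi\cdot g''(dy)A(z)\xi,\qquad
  e_\eta\to e=-\int_{\R^n}G(y)\,\xi\cdot g''(dy)\,(\pa_yA)(z)\xi,
$$
where $\pa_yA$ is the derivative of $A$ in the direction $y$.

If $s>0$, we use the inequality $|\chi'|\le C\sqrt\chi$, valid for nonnegative functions in
$C_c^2$. For small $\eta$, it gives
$R_\eta\ge s\chi/(2\eta)-C\sqrt\chi\ge-C\eta$, a contradiction.

If $s=0$, then $\xi\cdot g''A(z)\xi=0$ on $\R^n$, because $G>0$. By Lemma \ref{lem.liou}, we have
$e=0$, and the derivatives of $g$ in the directions $\xi$ and $A(z)\xi$ are constant.
As $p\in\pa g(0)$, these constants are $p\cdot\xi$ and $p\cdot A(z)\xi$.
Since $h_\eta'(z_\eta)\to\int g'G\,dy$, the last two terms of $R_\eta$ tend to zero, while the
first one is at least $-o(1)$. This is again a contradiction, and \eqref{2.claim} is proved.

{\em Step 3: Gluing.}
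Let $(\chi_j)_{j\ge 1}$ be a smooth, locally finite partition of unity on $D$ with compact
supports. Let $h_j$ be the regularization associated with $\chi_j$ and a parameter $\eta_j$, and set
$\widetilde h=\sum_j\chi_jh_j$. Because $\sum_j\chi_j'=0$ and $\sum_j\chi_j''=0$, we have
at every $z\in D$ and for any $p\in\pa h(z)$,
\begin{align*}
  \widetilde h' &= \sum_j\big(\chi_jh_j'+(h_j-h)\chi_j'\big),\\
  \widetilde h'' &= \sum_j\big(\chi_jh_j''+\chi_j'\otimes(h_j'-p)+(h_j'-p)\otimes\chi_j'
  +(h_j-h)\chi_j''\big).
\end{align*}
By \eqref{2.easy} and \eqref{2.claim}, we can choose $\eta_j$ so small that the $j$th term
contributes an error of at most $2^{-j}\min_{\operatorname{supp}\chi_j}\eps$ to each of the three
required inequalities. Summation finishes the proof.
\end{proof}

We can now show that \eqref{1.acc} is necessary. Let $h\in\E(\lambda q)$. A process takes values
in a compact subset of $D$. Using $\widetilde h$ in \eqref{1.id} and letting $\eps\to 0$,
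we obtain
\begin{equation}\label{2.ei}
  \int h(u(T))dx+\lambda\D(u)\le\int h(u(0))dx.
\end{equation}
For every $g\in C^0(D)$ and $\eps>0$, there is a continuous weight $\omega>0$ such that
\begin{equation}\label{2.omega}
  |g(z)-g(y)|\le\eps+\omega(z)|z-y|\quad\mbox{for }z\in D,\ y\in u^0(\T^d)\cup u^1(\T^d);
\end{equation}
a large multiple of $1+|g|$ will do. Taking $g=h$, we deduce \eqref{1.acc} from \eqref{1.close} and
\eqref{2.ei}. The rest of this section is devoted to sufficiency.


\subsection{Mixing.}

For $\phi,\psi\in C^\infty(\T^d;D)$ and $L\in\R$, we write $\phi\reach_L\psi$ if for every
$\eps>0$, there is a process with
$$
  u(0)=\phi,\qquad\|u(T)-\psi\|_{L^\infty}<\eps,\qquad\D(u)>L-\eps.
$$
We omit the index when $L=0$. The relation is preserved under uniform limits of $\psi$.
It is also transitive:
\begin{equation}\label{2.trans}
  \phi_0\reach_{L_1}\phi_1\ \mbox{ and }\ \phi_1\reach_{L_2}\phi_2\quad\mbox{imply}\quad
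  \phi_0\reach_{L_1+L_2}\phi_2.
\end{equation}
Indeed, choose first the process starting at $\phi_1$. By Lemma \ref{lem.stab} and Fatou's lemma,
the same $b$ and $k$ can be used for any smooth datum that is uniformly close to $\phi_1$, with a small
change of the final state and at most a small loss of dissipation. Then choose the process starting at
$\phi_0$ sufficiently accurately. The joined solution is smooth, since $b$ and $k$ vanish near the
junction.

Let $\G$ be the group of time-one maps of smooth divergence-free vector fields on
$\T^d\times[0,1]$. After a change of time, we may assume that the fields vanish near $t=0$ and $t=1$.

\begin{lemma}[Rearrangement and heat flow]\label{lem.heat}
Let $\phi\in C^\infty(\T^d;D)$. Then $\phi\reach\phi\circ\Phi$ for all $\Phi\in\G$, and
$\phi\reach e^{s\Delta}\phi$ for all $s>0$.
\end{lemma}

\begin{proof}
We take $k=0$ throughout.

{\em Step 1: Rearrangement.}
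Let $X_t$ be the flow of a field $b_0$ as above, with $X_1=\Phi^{-1}$, and set
$b(x,t)=\tau^{-1}b_0(x,t/\tau)$. Since $X_t$ preserves volume, equation \eqref{1.eq} is
equivalent to \eqref{a.eq} for $v(x,t)=u(X_{t/\tau}(x),t)$, with
$\sigma=(DX_{t/\tau})^{-1}(DX_{t/\tau})^{-\top}$. The ellipticity constant and the spatial
derivatives of $\sigma$ are controlled independently of $\tau$. By Lemma \ref{lem.short}, the solution
exists on $[0,\tau]$ for small $\tau$, and $u(\tau)=v(\tau)\circ\Phi=\phi\circ\Phi+O(\tau)$ uniformly.

{\em Step 2: Averaging.}
Let ${\mathcal B}$ be the set of convolutions of $\phi$ with probability measures. It is bounded in
$C^\infty$, and its elements take values in the convex hull of $\phi(\T^d)$. By Lemma \ref{lem.short},
the solutions with $b=0$ and data in ${\mathcal B}$ exist on a common interval $[0,t_0]$, and
Lemma \ref{lem.stab} applies to all of them with a common $\delta>0$.
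Let $2\rho\|\na\phi\|_{L^\infty}\le\delta$, $\phi_1\in{\mathcal B}$, and $i\neq j$. We set
$$
  E_i\phi_1(x)=\int_0^1\phi_1\big(x+\rho\sin(2\pi y)e_i\big)dy,\qquad
  \Phi_N(x)=x+\rho\sin(2\pi Nx_j)e_i.
$$
Then $E_i\phi_1\in{\mathcal B}$ and $\Phi_N\in\G$. The functions $\phi_1\circ\Phi_N$ are within
uniform distance $\delta$ of $E_i\phi_1$ and converge weakly to it as $N\to\infty$.
Let $u_N$ and $\bar u$ be the solutions with $b=0$ and data $\phi_1\circ\Phi_N$ and $E_i\phi_1$,
respectively. By Lemma \ref{lem.stab}, $u_N(t)\to\bar u(t)$ uniformly for $0<t\le t_0$.
Step 1 and \eqref{2.trans} give $\phi_1\reach u_N(t)$. Letting $N\to\infty$ and then $t\to 0$,
we find that $\phi_1\reach E_i\phi_1$.

{\em Step 3: Iteration.}
Choose $\rho=2(s/M)^{1/2}$ with large $M\in\N$. By Step 2, we have $\phi\reach(E_1\cdots E_d)^M\phi$.
By the central limit theorem, the right-hand side converges uniformly to $e^{s\Delta}\phi$ as
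$M\to\infty$.
\end{proof}

The enhancement of diffusion by stirring is well known for scalar equations \cite{CKRZ08}, as is the
relation between weak limits of rearrangements and the convex order \cite{DoDr22,Shn93}.
We need the following version for systems.

\begin{proposition}[Mixing]\label{prop.mix}
Let $\phi,\psi\in C^\infty(\T^d;D)$ satisfy $\int h(\psi)dx\le\int h(\phi)dx$ for all convex
$h:\R^n\to\R$. Then $\phi\reach\psi$.
\end{proposition}

The proof uses two published results. Strassen's theorem \cite{Str65} states that if compactly
supported probability measures on $\R^n$ satisfy $\int h\,d\mu_1\le\int h\,d\mu_0$ for all convex $h$,
then there are random variables $Z_i$ with laws $\mu_i$ such that ${\mathbb E}[Z_0|Z_1]=Z_1$.
The theorem of Brenier and Gangbo \cite{BrGa03} states that for $d\ge 2$ and every probability measure
$\gamma$ on $\T^d\times\T^d$ with Lebesgue marginals, there exist $\Phi_j\in\G$ such that
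\begin{equation}\label{2.BG}
  \int f(x,\Phi_j(x))dx\to\int_{\T^d\times\T^d}f\,d\gamma\quad\mbox{for all continuous }f.
\end{equation}
(It is proved in the unit cube with flows that vanish near the boundary, so it applies to the torus.)

\begin{proof}
Let $Z_0$ and $Z_1$ be given by Strassen's theorem for the laws of $\phi$ and $\psi$.
Conditionally on $(Z_0,Z_1)$, choose $X$ and $Y$ independently, according to the Lebesgue measure
conditioned on $\{\psi=Z_1\}$ and $\{\phi=Z_0\}$, respectively. The law $\gamma$ of $(X,Y)$ has
Lebesgue marginals, and ${\mathbb E}[\phi(Y)|X]=\psi(X)$. Hence, \eqref{2.BG} yields
$\phi\circ\Phi_j\rightharpoonup\psi$ weakly in $L^2$. By Lemma \ref{lem.heat},
$\phi\reach e^{s\Delta}(\phi\circ\Phi_j)$. These functions converge uniformly to $e^{s\Delta}\psi$
as $j\to\infty$, and it remains to let $s\to 0$.
\end{proof}


\subsection{Reduction to finitely many strokes.}

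Let $Y=(0,1)^d$. A {\em stroke} $S$ consists of a smooth function $\phi_S:Y\to D$ that equals a
constant $z_S$ outside a compact subset of $Y$, a function $0\le k_S\in C_c^\infty(Y)$, and a number
$s>0$ such that $\phi_S-sf_S$ takes values in $D$, where
$$
  f_S=\diver(A(\phi_S)\na\phi_S)+k_SQ(\phi_S).
$$
We associate with it
$$
  \ell_S(h)=\frac1s\int_Y\big(h(\phi_S)-h(\phi_S-sf_S)\big)dx,\qquad
  \D_S=\int_Yq(\phi_S)|\na\phi_S|^2dx.
$$
The functional $\ell_S$ is a signed measure with compact support in $D$ and total mass zero.
We use a backward difference because it bounds all forward differences: for convex $h:\R^n\to\R$,
\begin{equation}\label{2.fwd}
  \int_Y\big(h(\phi_S+tf_S)-h(\phi_S)\big)dx\ge t\,\ell_S(h)\quad\mbox{for all }t>0.
\end{equation}

\begin{lemma}[Strokes detect entropies]\label{lem.detect}
Let $h:D\to\R$ be convex and $\lambda\ge 0$. If $\ell_S(h)+\lambda\D_S\le 0$ for all strokes $S$,
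then $h\in\E(\lambda q)$.
\end{lemma}

\begin{proof}
Taking $\phi_S=z$ and $k_S\neq 0$ and letting $s\to 0$, we find that $h'(z)\cdot Q(z)\le 0$ wherever
$h$ is differentiable. Next, let $\xi\in\R^n$, $0\le\varrho\in C_c^\infty(D)$, and
$\zeta\in C_c^\infty(Y)$ with $\int_Y|\na\zeta|^2dx=1$. For small $\eta>0$, we use the strokes with
$\phi_z=z+\eta\zeta\xi$ and $k_S=0$, integrate against $\varrho(z)dz$, and let $s\to 0$.
As $h$ is locally Lipschitz continuous, dominated convergence gives
$$
  \int_D\int_Y\varrho(z)\Big(h'(\phi_z)\cdot\diver(A(\phi_z)\na\phi_z)
  +\lambda q(\phi_z)|\na\phi_z|^2\Big)dxdz\le 0.
$$
The first part of this integral equals
$$
  -\eta^2\int_Y|\na\zeta(x)|^2\int_D\varrho\big(y-\eta\zeta(x)\xi\big)\,\xi\cdot h''(dy)A(y)\xi\,dx.
$$
For smooth $h$, this follows by integrating by parts in $x$ and substituting $y=\phi_z(x)$. The general
case follows by mollification. Dividing by $\eta^2$ and letting $\eta\to 0$, we arrive at
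$\int_D\varrho\,\xi\cdot h''(dy)A\xi\ge\lambda|\xi|^2\int_D\varrho q\,dy$.
\end{proof}

\begin{lemma}[Finite balance]\label{lem.bal}
Let \eqref{1.acc} hold, let $\omega$ be a continuous weight, and let $\eps\in(0,1)$. Then there exist
strokes $S_1,\ldots,S_J$ (with $J\ge 0$ and repetitions allowed), a number $c>0$, and measurable
functions $v^0,v^1:\T^d\to D$ with finitely many values such that
\begin{align}
  & \int\omega(v^i)|v^i-u^i|dx\le\eps\quad(i=0,1),\qquad c\sum_{j=1}^J\D_{S_j}\ge L-\eps,
  \label{2.bal1} \\
  & c\sum_{j=1}^J\ell_{S_j}(h)+\int\big(h(v^0)-h(v^1)\big)dx\ge 0
  \quad\mbox{for all convex }h:\R^n\to\R. \label{2.bal2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to obtain \eqref{2.bal1} with $C\eps$ instead of $\eps$, where $C$ is independent of $\eps$.

{\em Step 1: Minimax argument.}
Fix a closed ball $\overline{B_r(z_0)}\subset D$ and a dense sequence $(z_i)_{i\ge 1}$ in $D$.
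Choose $\kappa_i>0$ such that
\begin{equation}\label{2.kappa}
  \sum_{i\ge 1}\kappa_i\Big(1+|z_i-z_0|+\omega(z_i)\big(|z_i|+\|u^0\|_{L^\infty}\big)\Big)\le\eps.
\end{equation}
We call a convex function $h$ normalized if $h\ge 0=h(z_0)$. Let ${\mathcal K}$ be the set of triples
$(h,p,\lambda)$ such that $h:D\to\R$ is normalized, $p\in\R^n$, $\lambda\ge 0$, and
$$
  \sum_{i\ge 1}\kappa_ih(z_i)+\eps|p|+\eps\lambda\le 1.
$$
Every compact subset of $D$ lies in the interior of the convex hull of finitely many $z_i$.
Thus, these functions $h$ are locally uniformly bounded and equicontinuous. By Fatou's lemma,
${\mathcal K}$ is closed, so it is a compact convex subset of $C^0(D)\times\R^n\times\R$.

For a finitely supported family $\alpha=(\alpha_S)$ of nonnegative numbers, indexed by strokes, and with
$h_p(z)=h(z)+p\cdot z$, we set
$$
  W(\alpha;h,p,\lambda)=\sum_S\alpha_S\big(\ell_S(h_p)+\lambda\D_S\big)
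  +\int\big(h_p(u^0)-h_p(u^1)\big)dx-\lambda L.
$$
At every point of ${\mathcal K}$, we have $\sup_\alpha W\ge 0$. Indeed, the supremum is infinite if
$\ell_S(h_p)+\lambda\D_S>0$ for some $S$. Otherwise, $h_p\in\E(\lambda q)$ by Lemma \ref{lem.detect},
and we take $\alpha=0$ and use \eqref{1.acc}. The function $W$ is affine in $\alpha$, and it is affine and
continuous on the compact convex set ${\mathcal K}$. By the minimax theorem \cite{Fan53},
$\sup_\alpha\min_{\mathcal K}W=\min_{\mathcal K}\sup_\alpha W$. Hence, there is $\alpha$ such that
$\min_{\mathcal K}W>-1$.

This strict inequality persists if we replace the nonzero $\alpha_S$ by nearby rational numbers and $u^i$ by
uniformly close functions $\widetilde u^i$ with finitely many values. We can also achieve
$\int\omega(\widetilde u^i)|\widetilde u^i-u^i|dx\le\eps$. Repeating strokes, we may assume that all
coefficients have the same value $c'>0$. The functional
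$$
  \Xi(h)=c'\sum_{j=1}^J\ell_{S_j}(h)+\int\big(h(\widetilde u^0)-h(\widetilde u^1)\big)dx
$$
is a compactly supported signed measure of total mass zero. Let $e\in\R^n$ be its first moment.
Using $W>-1$ with only one of $\lambda$, $p$, $h$ different from zero, we obtain
\begin{equation}\label{2.three}
  c'\sum_{j=1}^J\D_{S_j}\ge L-\eps,\qquad|e|\le\eps,\qquad
  \Xi(h)\ge-\sum_{i\ge 1}\kappa_ih(z_i)\quad\mbox{for normalized }h.
\end{equation}

{\em Step 2: Truncation of the sum.}
Let $K$ be the union of $\{z_0\}$ and the support of $\Xi$, and let $I_0$ be such that $K$ lies in the
interior of the convex hull of $z_1,\ldots,z_{I_0}$. For normalized $h$, let $\widehat h$ be the supremum
of the affine functions that support $h$ at points of $K$. Then $0\le\widehat h\le h$ in $D$,
$\widehat h=h$ on $K$, and
$$
  \widehat h(z)\le C_1|z-z_0|\sum_{i\le I_0}\kappa_ih(z_i),
$$
where $C_1$ does not depend on $h$. Choose $I_1\ge I_0$ such that
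$C_1\sum_{i>I_1}\kappa_i|z_i-z_0|\le 1$. Applying \eqref{2.three} to $\widehat h$ leads to
\begin{equation}\label{2.trunc}
  \Xi(h)\ge-2\sum_{i\le I_1}\kappa_ih(z_i)\quad\mbox{for normalized }h.
\end{equation}

{\em Step 3: Definition of $v^0$ and $v^1$.}
Let $\kappa_*=3\eps/r$ and define $z_*$ by
\begin{equation}\label{2.mean}
  e+2\sum_{i\le I_1}\kappa_i(z_i-z_0)+\kappa_*(z_*-z_0)=0.
\end{equation}
Then $|z_*-z_0|\le r$. The measure $\nu^0=2\sum_{i\le I_1}\kappa_i\delta_{z_i}+\kappa_*\delta_{z_*}$ has
mass $\kappa\le C\eps$, and we set $\nu^1=\kappa\delta_{z_0}$. The functional $\Xi+\nu^0-\nu^1$ vanishes
on affine functions by \eqref{2.mean} and is nonnegative on normalized functions by \eqref{2.trunc}.
It is therefore nonnegative on all convex functions.

We modify $\widetilde u^i$ on a fraction $\kappa/(1+\kappa)$ of each of its level sets, distributing the
new values according to $\nu^i/\kappa$, and call the result $v^i$. Then
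$(1+\kappa)\int h(v^i)dx=\int h(\widetilde u^i)dx+\nu^i(h)$, which gives \eqref{2.bal2} with
$c=c'/(1+\kappa)$. The bounds \eqref{2.bal1}, with $C\eps$, follow from \eqref{2.kappa} and
\eqref{2.three}.
\end{proof}


\subsection{Construction of the process.}

The errors made in each round will be absorbed by slowly contracting a profile whose values surround all
the others.

\begin{lemma}[Frame]\label{lem.frame}
Let $K\subset D$ be compact and convex and let $z_0\in K$. There exist $w\in C_c^\infty((0,1);\R^n)$ with
$\int_0^1w\,ds=0$ and constants $\beta\in(0,1)$, $c_0>0$ such that for $a\in[1-\beta,1]$ and
$|z-z_0|\le\beta$, the function $z+aw$ takes values in a fixed compact subset of $D$, and
$$
  \int_0^1h(z+aw(s))ds\ge c_0\Lip(h;K)\quad\mbox{for all convex }h:\R^n\to[0,\infty).
$$
\end{lemma}

\begin{proof}
Let $\Pi\subset D$ be a polytope with vertices $y_i$ that contains $K$ in its interior, and write
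$z_0=\sum_i\lambda_iy_i$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$. Divide $(0,1)$ into intervals
$(s_i,s_i+\lambda_i)$, choose $\zeta\in C_c^\infty((0,1);[0,1])$ with $\zeta=1$ on $[1/4,3/4]$, and set
$w(s)=\sum_i(y_i-z_0)\zeta((s-s_i)/\lambda_i)$. This function has mean zero. For small $\beta$, the
polytope $z+a(\Pi-z_0)$ lies in a fixed compact subset of $D$ and contains a fixed neighborhood of $K$.
The maximum of $h$ on it is attained at a vertex, so it is at most $C\int_0^1h(z+aw)ds$.
Since $h$ is convex and nonnegative, this maximum controls $\Lip(h;K)$.
\end{proof}

\begin{proposition}[Realization of the strokes]\label{prop.real}
Let $S_j$, $c$, $v^0$, $v^1$ be as in Lemma \ref{lem.bal}. There exist a compact set $K^*\subset D$ and
$C>0$ such that for every $\eta\in(0,1)$, there are $\phi^0,\phi^1\in C^\infty(\T^d;K^*)$ with
$$
  \|\phi^i-v^i\|_{L^1}\le C\eta\quad(i=0,1),\qquad
  \phi^0\reach_{L'}\phi^1,\quad L'=(1-\eta)c\sum_{j=1}^J\D_{S_j}-\eta.
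$$
\end{proposition}

\begin{proof}
Let $y_1,\ldots,y_N$ be the values of $v^0$ and $v^1$. Let $K_0\subset D$ be a compact convex set that
contains these points, the ranges of all $\phi_{S_j}$, and a ball around some point $z_0$.
Let $K\subset D$ be a compact convex neighborhood of $K_0$, and take $w$ and $\beta$ from Lemma
\ref{lem.frame}.

{\em Step 1: A family of configurations.}
We cut the torus in the direction $x_1$ into a slab $\Omega_1$ of width $1-3\eta/4$ and three slabs
$\Omega_2,\Omega_3,\Omega_4$ of width $\eta/4$. For $\theta\in[0,1]$ and $m\in\R^n$ with $|m|\le m_0$,
we define a smooth function $\phi_{\theta,m}$, equal to $z_0$ near the boundaries of the slabs, as follows.
\begin{itemize}[leftmargin=5mm]
\item On $\Omega_1$, it depends only on $x_1$ and has plateaus with the values $y_1,\ldots,y_N$ and the
widths
$$
  (1-\eta)\big((1-\theta)|\{v^0=y_i\}|+\theta|\{v^1=y_i\}|\big).
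$$
They are joined to each other and to $z_0$ by transition profiles of total width $\eta/4$. These
profiles take values in $K_0$, are constant near their ends, and are only translated as $\theta$ varies.

\item On $\Omega_2$, we fix a profile in $x_1$ with values in $K_0$ that has a separate plateau of value
$z_{S_j}$ for each $j$. For small $r>0$, we place $N_r=\lceil r^{1-d}\rceil$ disjoint cubes $x_0+rY$ in
the $j$th plateau. On each of them, we replace the constant by $\phi_{S_j}((x-x_0)/r)$ and set
$$
  k_0(x)=r^{-2}k_{S_j}((x-x_0)/r),\qquad f(x)=r^{-2}f_{S_j}((x-x_0)/r).
$$
Outside the cubes, $k_0=0$ and $f=0$.

\item On $\Omega_3$, it equals $z_0+m\chi$, where $\chi\in C_c^\infty(\Omega_3)$ is fixed with
$\int\chi\,dx=1$. We choose $m_0>0$ so small that the values lie in $K_0$.

\item On $\Omega_4$, it equals $z_0+(1-\beta\theta)\widetilde w$, where $\widetilde w$ is the function
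$w$, rescaled in $x_1$ to the width of the slab.
\end{itemize}
All these functions take values in a compact set $K^*\subset D$ that does not depend on $\eta$ and $r$.
For fixed $\eta$ and $r$, they form a bounded set in $C^\infty$. We introduce
$$
  \Lambda=\frac{N_rr^{d-2}}{(1-\eta)c},\qquad\tau=\frac{1}{M\Lambda},\qquad M\in\N,
$$
and note that $\Lambda\to\infty$ as $r\to 0$. In Steps 2 and 3, the constants $C$ and $c_1$ may depend on
$\eta$ but not on $r$, $M$, $\theta$, or $m$. We first choose $r$ small and then $M$ large.

{\em Step 2: One round.}
Let $\phi=\phi_{\theta,m}$ with $\theta\le 1-1/M$. We solve \eqref{1.eq} on $[0,\tau]$ with $u(0)=\phi$,
$b=0$, and $k(x,t)=\zeta(t/\tau)k_0(x)$, where $0\le\zeta\in C_c^\infty(0,1)$ has integral one.
By Lemma \ref{lem.short}, this process exists for large $M$, and $\|u(t)-\phi\|_{C^2}\le C(r)t$.
The function $\diver(A(\phi)\na\phi)+k_0Q(\phi)$ equals $f$ in the cubes, and it is bounded independently
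of $r$ outside them. Consequently,
\begin{equation}\label{2.euler}
  u(\tau)=\phi+\tau f+E,\qquad\|E\|_{L^\infty}\le C\tau+C(r)\tau^2\le\frac{C}{M\Lambda}.
\end{equation}
Moreover, as $M\to\infty$, uniformly in $\theta$ and $m$,
$$
  \D(u)\ge\tau\bigg(N_rr^{d-2}\sum_{j=1}^J\D_{S_j}-o(1)\bigg),
$$
so that $\D(u)\ge L'/M$ for large $M$. We set
$$
  m'=m+\int E\,dx,\qquad\psi=\phi_{\theta+1/M,\,m'}.
$$
If we start from $m=0$ and perform at most $M$ rounds, \eqref{2.euler} shows that
$|m'|\le C/\Lambda\le m_0$. Thus, $\psi$ is well defined.

{\em Step 3: Comparison in the convex order.}
Let $h:\R^n\to\R$ be convex. By \eqref{2.fwd} with $t=\tau r^{-2}$, the choice of the widths, and
\eqref{2.bal2},
\begin{equation}\label{2.main}
  \int_{\Omega_1\cup\Omega_2}\big(h(\phi+\tau f)-h(\psi)\big)dx
  \ge\frac{1-\eta}{M}\bigg(\int\big(h(v^0)-h(v^1)\big)dx+c\sum_{j=1}^J\ell_{S_j}(h)\bigg)\ge 0.
\end{equation}
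For affine $h$, we can apply this to $\pm h$, so the left-hand side vanishes. Since $\widetilde w$ has mean
zero, the definition of $m'$ then gives $\int u(\tau)dx=\int\psi\,dx$. We claim that
\begin{equation}\label{2.order}
  \int h(\psi)dx\le\int h(u(\tau))dx.
\end{equation}
As the means agree, we may assume that $h\ge 0=h(z_0)$. Outside $\Omega_4$, the functions $\psi$,
$\phi+\tau f$, and $u(\tau)$ take values in $K$ for large $M$. On $\Omega_3$, we have
$|u(\tau)-\psi|\le C\|E\|_{L^\infty}$. Hence, \eqref{2.euler} and \eqref{2.main} imply that
\begin{equation}\label{2.out}
  \int_{\T^d\setminus\Omega_4}\big(h(u(\tau))-h(\psi)\big)dx\ge-\frac{C}{M\Lambda}\Lip(h;K).
\end{equation}
On $\Omega_4$, we have $\psi=z_0+a\widetilde w$ with $a=1-\beta(\theta+1/M)\in[1-\beta,1]$, and
$$
  u(\tau)=\psi+\frac{\beta}{aM}(\psi-y),\qquad\mbox{where }y=z_0-\frac{aM}{\beta}E.
$$
By \eqref{2.euler}, $|y-z_0|\le C/\Lambda$. Thus, for small $r$, we have $y\in K$ and
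$h(y)\le C\Lip(h;K)/\Lambda$. Convexity and Lemma \ref{lem.frame} yield
$$
  \int_{\Omega_4}\big(h(u(\tau))-h(\psi)\big)dx
  \ge\frac{\beta}{aM}\int_{\Omega_4}\big(h(\psi)-h(y)\big)dx
  \ge\frac1M\bigg(c_1-\frac{C}{\Lambda}\bigg)\Lip(h;K)
$$
with $c_1>0$. Adding \eqref{2.out}, we obtain \eqref{2.order} if $r$ is sufficiently small, independently
of $h$.

{\em Step 4: Conclusion.}
By Step 2 and Proposition \ref{prop.mix}, $\phi\reach_{L'/M}u(\tau)\reach\psi$. After $M$ rounds,
\eqref{2.trans} gives $\phi_{0,0}\reach_{L'}\phi_{1,m}$ for some $|m|\le m_0$.
The function $\phi_{0,0}$ equals $y_i$ on a set of measure at least $(1-\eta)|\{v^0=y_i\}|$.
Hence, there is a probability measure $\gamma$ with Lebesgue marginals under which $v^0(x)=\phi_{0,0}(y)$
with probability at least $1-\eta$. Approximating $v^0$ in $L^1$ by a continuous function and using
\eqref{2.BG}, we find $\Phi_0\in\G$ such that $\phi^0=\phi_{0,0}\circ\Phi_0$ satisfies
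$\|\phi^0-v^0\|_{L^1}\le(1+\operatorname{diam}K^*)\eta$. We define $\phi^1=\phi_{1,m}\circ\Phi_1$ in the
same way. By Lemma \ref{lem.heat}, $\phi^0\reach\phi_{0,0}\reach_{L'}\phi_{1,m}\reach\phi^1$.
\end{proof}

We now finish the proof of Theorem \ref{thm.acc}. Assume \eqref{1.acc}, and let $\omega$ and $\eps$ be given.
We apply Lemma \ref{lem.bal} and then Proposition \ref{prop.real}. Since $K^*$ does not depend on $\eta$,
$$
  \int\omega(\phi^i)|\phi^i-u^i|dx\to\int\omega(v^i)|v^i-u^i|dx\le\eps\quad\mbox{as }\eta\to 0.
$$
For small $\eta$, a sufficiently accurate process for the relation $\phi^0\reach_{L'}\phi^1$ therefore
satisfies \eqref{1.close} with $3\eps$ instead of $\eps$. Since $\eps$ is arbitrary, the theorem is proved.


\section{Proof of the converse theorems}\label{sec.conv}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
Let $h$ be an entropy. It is convex by Remark \ref{rem.ass}, and we may subtract an affine function to make
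it nonnegative. Then \eqref{1.id} gives (ii) with $g=h$, $\Theta(s)=s$, and $q$ equal to the smallest
eigenvalue of the symmetric part of $h''A$.

Clearly, (ii) implies (iii). Conversely, if $u$ is a process and $N\in\N$, then $u(Nx,N^2t)$ is a process on
$[0,T/N^2]$ with the velocity $Nb(Nx,N^2t)$. This scaling changes neither side of \eqref{1.est}, and it
multiplies the norm of the velocity by $N^{1-2/p}$, which tends to zero. Thus, (iii) implies (ii) with the same
$q$, $g$, and $\Theta$.

Assume (ii), and suppose that $\E(q)$ is empty. Then $\E(\lambda q)$ is empty for all $\lambda>0$. Hence,
\eqref{1.acc} holds for any constant state $u^0=u^1=z_0$ and every $L\ge 0$. By Theorem \ref{thm.acc} and
\eqref{2.omega}, there are processes with $\int g(u(0))dx\le g(z_0)+1$ and arbitrarily large $\D(u)$.
This contradicts \eqref{1.est}. So there exists $h\in\E(q)$, and Proposition \ref{prop.smooth} with
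$\eps=q/2$ provides $\widetilde h\in C^\infty(D)$ such that $(2\widetilde h)''A\ge qI$.
\end{proof}

\begin{remark}[Fast reactions]\rm
The argument showing that $\E(q)\neq\emptyset$ does not use $Q=0$. If \eqref{1.est} holds uniformly in the
velocity and in the rate $k(x,t)$, then one convex function is dissipated by both the diffusion and the
reaction. In this sense, the existence of a common entropy, on which the fast-reaction limit in
\cite{DDJ20} is based, is necessary for rate-independent gradient estimates.
\qed
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.loc}]
{\em Step 1: Equivalence of {\rm(a)} and {\rm(c)}.}
The equation in (c) means that $\int_D\operatorname{tr}(h''A\,dM)=0$ for all smooth $h$. If (a) holds, we
choose $h$ for $K=\operatorname{supp}M$ and obtain $M=0$. If (a) fails for some $K$, the functions
$(z,\xi)\mapsto\xi\cdot h''(z)A(z)\xi$ with polynomial $h$ form a subspace of
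$C^0(K\times{\mathbb S}^{n-1})$ that does not meet the open cone of positive functions.
By the Hahn--Banach theorem, it is annihilated by a probability measure $\pi$. Since polynomials are dense
in $C^2$ on balls, the measure $M(dz)=\int\xi\otimes\xi\,\pi(dz,d\xi)$ violates (c).

{\em Step 2: Equivalence of {\rm(a)} and {\rm(b)}.}
Identity \eqref{1.id} shows that (a) implies (b). Suppose that (a) fails for $K$, and let $D'\supset K$ be
open and convex with compact closure in $D$. We take $q=1$. For the state space $D'$, the set $\E(1)$ is
empty. Otherwise, Proposition \ref{prop.smooth} would give a smooth entropy on $D'$, which could be
approximated in $C^2$ near $K$ by polynomials. By Theorem \ref{thm.acc}, applied in $D'$, there are
processes $u_j$ with values in $D'$ such that $\D(u_j)\ge j$ and $u_j(0)\to z_0\in D'$ in $L^1$.

Let $\bar u_j=\int u_j(0)dx$ and $\phi_j(x)=\bar u_j+w(x_1)$, where $w$ is given by Lemma \ref{lem.frame}
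for $\overline{D'}$ and $z_0$. For large $j$ and all convex functions $h\ge 0=h(\bar u_j)$,
$$
  \int h(u_j(0))dx\le\Lip(h;\overline{D'})\,\|u_j(0)-\bar u_j\|_{L^1}\le\int h(\phi_j)dx.
$$
As the means agree, this inequality between the outer terms extends to all convex $h$. Choose an open convex
set $D''\supset D'$ with compact closure in $D$ that contains the values of $\phi_j$ for large $j$.
Proposition \ref{prop.mix} and \eqref{2.trans}, applied in $D''$, give processes that start at $\phi_j$, stay
in $D''$, and have dissipation at least $j-1$. Since $(\phi_j)$ is bounded in $C^\infty$, statement (b) fails.
\end{proof}


\section{Proof of the result for the population model}\label{sec.skt}

\begin{proof}[Proof of Theorem \ref{thm.skt}]
{\em Step 1: Directions of monotonicity.}
Let $A$ satisfy (A2) at some point, and let $H$ be a symmetric matrix such that $HA$ is positive definite.
The set of matrices $B$ for which $HB$ is positive definite contains $A$ and, by Remark \ref{rem.ass}, the
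identity. It is closed under sums and positive multiples. It is also closed under inversion, because
$\xi\cdot HB^{-1}\xi=\zeta\cdot HB\zeta$ for $\xi=B\zeta$. We fix
$$
  a=\Big(1,-1,\frac{1}{20}\Big)
$$
and introduce, for a parameter $\kappa>0$, the vector fields
\begin{equation}\label{4.X}
\begin{aligned}
  & X_0=(I+\kappa^{-1/2}A)^{-1}a,\qquad X_1=(A^{-1}+\kappa^{-1/2}A)^{-1}a,\\
  & X_2=\kappa^{-1}Aa,\qquad X_3=A^{-1}a,\qquad X_4=X_1+(u_2-u_1)X_0.
\end{aligned}
\end{equation}
The field $X_4$ is used only in the region $u_1<u_2$. We conclude that
\begin{equation}\label{4.mono}
  a\cdot HX_j>0\quad\mbox{for }j=0,\ldots,4.
\end{equation}

{\em Step 2: A singular limit.}
We first compute these fields for $A=F'$ with $F(u)=(u_1u_3,\,u_1u_2,\,\kappa u_2u_3)$ and large $\kappa$.
We use the coordinates $(u_1,u_2,c)$ with $c=u_2u_3$, and denote by $J$ the Jacobian matrix of this change of
variables. Then
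$$
  JAJ^{-1}=\begin{pmatrix}
  c/u_2 & -cu_1/u_2^2 & u_1/u_2 \\
  u_2 & u_1 & 0 \\
  c & cu_1/u_2 & \kappa u_2
  \end{pmatrix},\qquad
  Ja=\begin{pmatrix}1\\-1\\u_2/20-c/u_2\end{pmatrix}.
$$
The upper left $2\times 2$ block $B$ has determinant $2cu_1/u_2>0$. By perturbation theory
\cite[Chapter II]{Kat76}, the matrix $JAJ^{-1}$ has a simple eigenvalue $\kappa u_2+O(1)$ as
$\kappa\to\infty$. Its spectral projection tends to $e_3\otimes e_3$, and the complementary part of the matrix
tends to $\operatorname{diag}(B,0)$. At the large eigenvalue, the rational functions defining $X_0$, $X_1$,
and $X_3$ tend to zero. Therefore, in the new coordinates, the fields converge locally uniformly to
\begin{align*}
  & Y_0=(1,-1,0),\qquad Y_1=\Big(\frac{c(u_1+u_2)}{u_2^2},\,u_2-u_1,\,0\Big),\qquad
  Y_2=\Big(0,\,0,\,\frac{u_2^2}{20}-c\Big),\\
  & Y_3=\frac{u_2}{2cu_1}\Big(u_1-\frac{cu_1}{u_2^2},\,-u_2-\frac{c}{u_2},\,0\Big),\qquad
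  Y_4=\Big(\frac{c(u_1+u_2)}{u_2^2}+u_2-u_1,\,0,\,0\Big).
\end{align*}

{\em Step 3: A closed curve.}
Let $\theta=u_1/u_2$. We start at the point $z$ given by $(u_1,u_2,c)=(1/2,1,1/10)$ and follow five integral
curves, for positive times $t_1,\ldots,t_5$.
\begin{enumerate}[label=(\arabic*),leftmargin=10mm]
\item Along $Y_1$, we have $c=1/10$ and
$$
  \dot u_2=u_2(1-\theta),\qquad\dot\theta=\frac{1+\theta}{10u_2^2}-\theta(1-\theta).
$$
If $u_2\ge 1$, then $\dot\theta<0$ at $\theta=1/2$ and $\dot\theta>0$ at $\theta=0$. Thus,
$0<\theta\le 1/2$ and $u_2\ge e^{t/2}$ for all $t\ge 0$. It follows that
$\dot\theta\le(3/20)e^{-t}-\theta/2$, so $\theta\to 0$. We stop at a point where $u_2=s\ge 2$ and
$\theta\le 1/100$.
\item We follow $Y_2$ until $c$ has increased from $1/10$ to $s^2/21$. This is possible, since
$1/10<s^2/21<s^2/20$.
\item Along $Y_3$, the variable $u_2$ decreases strictly, while $c$ and $F_1+F_2=\theta(c+u_2^2)$ are constant.
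We stop when $u_2=1$. At this point, $\theta\le(1+s^2/c)/100=22/100$.
\item We follow $Y_2$ until $c$ has decreased to $1/10$. This is possible, since now $\dot c=1/20-c$.
\item We follow $Y_4$ until $u_1$ has increased to $1/2$. We are then back at $z$.
\end{enumerate}
Consider the end point as a function of $(t_3,t_4,t_5)$. Its coordinate $u_2$ depends only on $t_3$, and its
coordinate $c$ depends only on $t_3$ and $t_4$. The derivatives $\pa u_2/\pa t_3$, $\pa c/\pa t_4$, and
$\pa u_1/\pa t_5$ are nonzero. Hence, this function is a local diffeomorphism.

{\em Step 4: Perturbation.}
We return to the coordinates $u$. By Gronwall's lemma, the end point changes only slightly, uniformly in the times,
if the starting point is moved slightly and the $Y_j$ are replaced by smooth fields that are uniformly close
to them on a compact neighborhood $K\subset D$ of the curve. The stability of the Brouwer degree then provides
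$\rho>0$ with the following property. For all sufficiently close fields, there is a curve in $K$ that leads
from $z+\rho a$ to $z-\rho a$ and consists of five integral curves as above, with times close to
$t_1,\ldots,t_5$. Its last part lies in $\{u_1<u_2\}$. We fix $\kappa$ so large that this applies to the
fields \eqref{4.X} of every matrix that is sufficiently close on $K$ to the matrix of Step 2.

Now consider \eqref{1.skt}. We substitute
$u=R(\widetilde u_1,\kappa\widetilde u_2,\widetilde u_3)$ and divide the diffusion matrix by $R>0$.
These operations preserve the class $\E(0)$, up to the linear change of variables. The new system is again
of the form \eqref{1.skt}, with
$$
  \widetilde a_{13}=\widetilde a_{21}=1,\qquad\widetilde a_{32}=\kappa,\qquad
  \widetilde a_{i0}=a_{i0}/R,
$$
and all other coefficients lie in $[0,\kappa\delta]$. If $\delta$ is small and $R$ is large, its matrix is close
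on $K$ to that of Step 2, and only $R$ depends on the $a_{i0}$. It suffices to treat this system, and we omit
the tildes.

{\em Step 5: Conclusion.}
Let $h\in\E(0)$ and $\eps>0$, and let $h_\eps$ be the function provided by Proposition \ref{prop.smooth}.
With $P$ from \eqref{1.P}, the matrix $H=h_\eps''+2\eps P$ satisfies $HA\ge\eps I$. By \eqref{4.mono}, the
derivative of $a\cdot h_\eps'$ along the curve of Step 4 is at least $-C\eps$. Moreover, $H$ is positive
definite. Thus, the function $g_\eps(t)=h_\eps(z+ta)$ satisfies
$$
  g_\eps'(\rho)-g_\eps'(-\rho)\le C\eps,\qquad g_\eps''\ge-C\eps\quad\mbox{on }[-\rho,\rho].
$$
It follows that $\int_{-\rho}^\rho|g_\eps''|dt\le C\eps$. In the limit $\eps\to 0$, we find that $h$ is affine
on $[z-v,z+v]$ with $v=\rho a$.

An entropy would be a strictly convex element of $\E(0)$, so there is none. By Theorem \ref{thm.conv},
estimate \eqref{1.est} fails. Finally, $\int h(z+v\sin(2\pi x_1))dx=h(z)$ for all $h\in\E(0)$, and
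Theorem \ref{thm.acc} with $L=0$ gives the last statement.
\end{proof}


\begin{appendix}
\section{Auxiliary results}

We use the following facts from the local theory of normally elliptic systems \cite{Ama93}.
For smooth coefficients and data, the systems below have a unique maximal smooth solution. It can be continued
as long as it is bounded in $C^{3/2}(\T^d)$ and takes values in a compact subset of $D$.

\begin{lemma}[Uniform short-time bounds]\label{lem.short}
Consider a family of problems
\begin{equation}\label{a.eq}
  \pa_tv=\sum_{i,j=1}^d\pa_i\big(\sigma_{ij}(x,t)A(v)\pa_jv\big)+k(x,t)Q(v),\qquad v(0)=\phi.
\end{equation}
Assume that the data $\phi$ are bounded in $C^\infty$ and take values in a fixed compact subset of $D$.
Assume that $\sigma$ and $k$ are smooth, with uniform bounds on their spatial derivatives of every order
$\ge 0$, and that $\sigma$ is symmetric and uniformly positive definite. Then for every $m\in\N$, there exist
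$t_0,C>0$ such that all solutions exist on $[0,t_0]$, take values in a fixed compact subset of $D$, and satisfy
$\|v(t)\|_{C^m}+\|\pa_tv(t)\|_{C^m}\le C$.
\end{lemma}

\begin{proof}
Let $s>m+2+d/2$ be an integer, and let $P$ be given by \eqref{1.P}. As long as $v$ stays in a fixed compact
neighborhood of the initial values, the energy
$$
  Z(t)=\sum_{|\alpha|\le s}\int\pa^\alpha v\cdot P(v)\pa^\alpha v\,dx
$$
is equivalent to $\|v\|_{H^s}^2$, and the equation gives $\|\pa_tv\|_{C^m}\le C(Z)$. We apply $\pa^\alpha$ to
\eqref{a.eq} and test with $P(v)\pa^\alpha v$. Since $\sigma$ is symmetric and $PA+A^\top P=2I$, the principal
term is
$$
  -\sum_{i,j}\int\sigma_{ij}\,\pa_i\pa^\alpha v\cdot\pa_j\pa^\alpha v\,dx\le-c\|\na\pa^\alpha v\|_{L^2}^2.
$$
The commutators $[\pa^\alpha,\sigma_{ij}A(v)]\pa_jv$ contain at most $s$ derivatives of $v$ and are bounded in
$L^2$ by $C(Z)$. Hence, all other terms, including the one with $\pa_tP(v)$, are at most
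$C(Z)(1+\|\na v\|_{H^s})$. Young's inequality yields $Z'\le C(Z)$, where $C(\cdot)$ is locally bounded.
No time derivative of $\sigma$ or $k$ has been used. Thus, $Z$ and $\pa_tv$ are bounded on a uniform time
interval, on which $v$ also remains in the chosen neighborhood.
\end{proof}

The next lemma uses scale-invariant norms, in the spirit of Koch and Lamm \cite{KoLa12}.

\begin{lemma}[Stability in $L^\infty$]\label{lem.stab}
Let $\bar u$ be a process on $[0,T]$ with coefficients $b$ and $k$. There exist $\delta,C>0$ such that for every
smooth $\phi$ with $\|\phi-\bar u(0)\|_{L^\infty}\le\delta$, the solution $u$ to \eqref{1.eq} with the same
$b$, $k$ and with $u(0)=\phi$ is a process on $[0,T]$, and
$$
  \|(u-\bar u)(t)\|_{L^\infty}+t^{1/2}\|\na(u-\bar u)(t)\|_{L^\infty}\le C\|\phi-\bar u(0)\|_{L^\infty}.
$$
If a sequence of such data converges to $\bar u(0)$ weakly in $L^2$, then the solutions converge to
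$\bar u(t)$ uniformly in $x$ for every $t\in(0,T]$. The constants depend only on an upper bound for $T$, a
compact subset of $D$ containing the values of $\bar u$, and bounds for finitely many derivatives of
$\bar u$, $b$, and $k$.
\end{lemma}

\begin{proof}
{\em Step 1: Linearization.}
The difference $w=u-\bar u$ solves $\pa_tw={\mathcal L}w+\diver N_1+N_0$, where ${\mathcal L}$ is the
linearization of \eqref{1.eq} at $\bar u$ and
\begin{align*}
  N_1 &= \big(A(\bar u+w)-A(\bar u)\big)\na w+\big(A(\bar u+w)-A(\bar u)-A'(\bar u)w\big)\na\bar u,\\
  N_0 &= k\big(Q(\bar u+w)-Q(\bar u)-Q'(\bar u)w\big).
\end{align*}
We regard all functions as periodic on $\R^d$. The operator $\pa_t-{\mathcal L}$ has smooth coefficients and is
uniformly parabolic in the sense of Petrovskii. By \cite[Chapter 9]{Fri64}, its fundamental matrix satisfies
$$
  |\pa_x^\mu\pa_y^\nu\Gamma(x,t;y,s)|\le C(t-s)^{-(d+|\mu|+|\nu|)/2}e^{-c|x-y|^2/(t-s)},
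  \quad|\mu|\le 2,\ |\nu|\le 1.
$$
The evolution operator $U(t,s)$ therefore obeys
\begin{equation}\label{a.U}
\begin{aligned}
  \|U(t,s)f\|_{C^j} &\le C(t-s)^{-j/2}\|f\|_{L^\infty},\\
  \|U(t,s)\diver f\|_{C^j} &\le C(t-s)^{-(j+1-\alpha)/2}\|f\|_{C^\alpha}
\end{aligned}
\end{equation}
for $j=0,1,2$ and $\alpha=0,1$, and by interpolation also for $j=3/2$ and $\alpha=1/2$.

{\em Step 2: A priori bound.}
Let
$$
  X(t)=\sup_{0<s\le t}\big(\|w(s)\|_{L^\infty}+s^{3/4}\|w(s)\|_{C^{3/2}}\big).
$$
By interpolation, $\|w(s)\|_{C^\alpha}\le Cs^{-\alpha/2}X(s)$ for $\alpha=1/2$ and $\alpha=1$. As long as $X$
is small, it follows that
$$
  \|N_0(s)\|_{L^\infty}+s^{1/2}\|N_1(s)\|_{L^\infty}+s^{3/4}\|N_1(s)\|_{C^{1/2}}\le CX(s)^2.
$$
We insert these bounds into Duhamel's formula
\begin{equation}\label{a.duh}
  w(t)=U(t,0)w(0)+\int_0^tU(t,s)\big(\diver N_1(s)+N_0(s)\big)ds.
\end{equation}
The terms with $w(0)$ and $N_0$ are estimated directly by \eqref{a.U}. The term with $N_1$ is bounded in
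$L^\infty$ by $CX(t)^2\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le CX(t)^2$. Its part over $s<t/2$ is bounded in $C^{3/2}$
by $Ct^{-3/4}X(t)^2$, using \eqref{a.U} with $\alpha=0$. For the part over $s>t/2$, we use $\alpha=1/2$ and
$j=1,2$. Its gradient is at most $Ct^{-1/2}X(t)^2$, and the values of the gradient at two points at distance $r$
differ by at most
$$
  Ct^{-3/4}X(t)^2\int_0^\infty\min\{\tau^{-3/4},r\tau^{-5/4}\}d\tau\le Ct^{-3/4}X(t)^2r^{1/2}.
$$
Altogether,
\begin{equation}\label{a.X}
  X(t)\le C\|w(0)\|_{L^\infty}+CX(t)^2.
\end{equation}
The function $X$ is continuous, with $X(0+)=\|w(0)\|_{L^\infty}$. For small $\delta$, we conclude that
$X\le 2C\|w(0)\|_{L^\infty}$ on the interval of existence. This proves the existence on $[0,T]$ and the
estimate.

{\em Step 3: Weak convergence.}
Let $w_N(0)\rightharpoonup 0$. On every interval $[t_1,T]$ with $t_1>0$, the functions $w_N(t)$ are bounded in
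$C^{3/2}$, and $\pa_tw_N(t)$ is bounded in $H^{-1}$. Hence, a subsequence converges in $C^0([t_1,T];C^1)$ for all
$t_1>0$. Moreover, $U(t,0)w_N(0)\to 0$ pointwise. By dominated convergence, the limit satisfies \eqref{a.duh}
without the first term, and it satisfies $X(T)\le 2C\delta$. As in \eqref{a.X}, we obtain $X(T)\le CX(T)^2$.
For small $\delta$, the limit therefore vanishes, and the whole sequence converges.
\end{proof}

\end{appendix}


\end{document}
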